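\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\renewcommand{\qedsymbol}{$\blacksquare$}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\osc}{\operatorname{osc}}
\allowdisplaybreaks

\begin{document}

\title{Pathwise uniqueness for stochastic filtration equations with an arbitrary monotone graph and spatially rough nonlinear noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the stochastic filtration equation
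\[
du\in L\beta(u)\,dt+\sum_{k\ge1}\sigma_k(t,x,u)\,dW^k,\qquad u(0)=u_0,
\]
on a finite measure space. Here $L$ is the generator of a symmetric Dirichlet form, $\beta$ is a maximal monotone graph through the origin, and $\sigma$ is Lipschitz in $u$ and only measurable in the other variables. We prove that any two square integrable distributional solutions satisfy the $L^1$ comparison inequality. No entropy condition is imposed, and nothing further is assumed about $\beta$ or $L$. We also construct probabilistically strong solutions when $\beta$ has polynomial growth and $\sigma$ is constant on the flat pieces of $\beta$. The last condition is empty if $\beta$ is strictly increasing. The proof combines an obstacle problem, which interpolates between $L^1$ and $H^{-1}$, with a random weight that records the small scale oscillations of the two solutions.
\end{abstract}

\tableofcontents

\section{Introduction}

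Let $(E,\mathcal B)$ be a standard Borel space with a finite measure $\mu$, normalized so that $\mu(E)=1$. We write $\|\cdot\|_p$ for the norm of $L^p(\mu)$ and $\langle f,g\rangle=\int fg\,d\mu$. Let $L$ be the generator of a strongly continuous symmetric sub-Markovian semigroup on $L^2(\mu)$. Its resolvents satisfy
\[
P_s:=(1-sL)^{-1},\qquad LP_s=s^{-1}(P_s-1),\qquad s>0 .
\]
Let $W=(W^k)_{k\ge1}$ be a sequence of independent Brownian motions with respect to a normal filtration $\{\mathcal F_t\}$ on a probability space $(\Omega,\mathcal F,\mathbb P)$.

Fix $T>0$. The subject of this paper is the equation
\begin{equation}\label{eq}
\begin{cases}
du=LU\,dt+\sum_{k\ge 1}\sigma_k(t,x,u)\,dW^k,\qquad U\in\beta(u),\qquad t\in(0,T],\\
u(0)=u_0,
\end{cases}
\end{equation}
where $\beta\subset\R\times\R$ is a maximal monotone graph and $\sigma$ takes values in $\ell^2$. It includes the porous medium and fast diffusion equations, the Stefan problem and models of self-organized criticality.

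\medskip
Without noise, uniqueness does not depend on the fine properties of $\beta$ or $L$. The equation is monotone in $H^{-1}$ and accretive in $L^1$, see \cite{Br,CP}. For the Laplacian, Brezis and Crandall \cite{BC} proved uniqueness of bounded integrable distributional solutions for every continuous nondecreasing $\beta$.

\medskip
With noise, these two structures have led to two separate theories. The first applies the monotonicity method of Pardoux \cite{Pa} and Krylov and Rozovskii \cite{KR} in $H^{-1}$. It covers general graphs \cite{BDR09,BDR16} and general Dirichlet forms \cite{RRW,RWX,GRW}. However, it needs the noise coefficient to be Lipschitz in $H^{-1}$. For a pointwise coefficient $\sigma(x,u(x))$ this has been verified only when $\sigma$ is affine in $u$ and regular in $x$; see the discussion in \cite[Section 1.1]{DGG}.

The second theory works in $L^1$, with entropy or kinetic solutions and doubling of the space variable \cite{BVW,DHV,GH}. Dareiotis, Gerencs\'er and Gess \cite{DGG} obtained well-posedness of entropy solutions on the torus for differentiable nonlinearities that behave like $|u|^{m-1}u$, $m>1$. Smooth domains were treated in \cite{DGT} and fractional Laplacians in \cite{BKV}. These works allow nonlinear $\sigma$. They use the translation invariance of $L$, regularity of $\beta$, and regularity of $\sigma$ in $x$; in \cite{DGG} the spatial H\"older exponent must exceed $1/(m\wedge2)$. Coefficients that are only measurable in $x$ are allowed in the recent work of Bechtel and Theewis \cite{BT}, which concerns uniformly parabolic equations. To our knowledge, it has remained open whether \eqref{eq} has at most one solution when the graph is general and the noise is nonlinear, even for $L=\Delta$.

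\medskip
We answer this question for every maximal monotone graph, every $L$ as above, and every $\sigma$ that is Lipschitz in $u$. Uniqueness holds among all distributional solutions with $u$ and $U$ square integrable. We also prove existence and stability under two additional hypotheses.

\medskip
The argument is organized as follows. Part I proves uniqueness. Let $\mathcal E$ be the Dirichlet form of $L$. Our starting point is the functional
\[
w\longmapsto\sup_{0\le\phi\le1}\Big\{\langle w,\phi\rangle-\frac\varepsilon2\mathcal E(\phi,\phi)\Big\},
\]
a regularization of $\|w^+\|_1$ in $H^{-1}$. Without noise it decreases along the difference of two solutions. This can be seen from nonlinear interpolation \cite{Ta} or from the Lewy--Stampacchia inequality \cite{LS}. Its It\^o correction, however, can be large where $w$ changes sign on small scales. We therefore add a zero order term with a random weight. The weight is built by doubling variables, as in Kruzhkov \cite{Kr}, with the resolvent kernel in place of a mollifier and a two-point function fitted to $\beta$. We first show that the evolution of the weight is controlled by the dissipation of each solution separately. This dissipation is estimated with the quadratic forms $\langle u,P_su\rangle$ of \cite{BC}. We then check that the weight changes the drift estimate only by a small error. Lastly, we show that it is large enough to absorb the It\^o correction.

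Part II proves existence. The estimate of Part I gives strong convergence of approximate solutions in a negative norm, and a monotonicity argument identifies the limit. No compact embedding is needed. Examples are given in Section \ref{s:app}.

\medskip
Three restrictions should be noted. The measure $\mu$ is finite. The coefficient $\sigma$ is Lipschitz in $u$, so the H\"older coefficients of \cite{DGG} are not covered. For existence, but not for uniqueness, $\sigma$ must be constant in $u$ on every interval on which $\beta$ is constant.

\medskip
We write $Q_t=\Omega\times[0,t]\times E$ and $Q=Q_T$. This space carries the product of the predictable $\sigma$-field with $\mathcal B$ and the measure $\mathbb P\otimes dt\otimes\mu$. The norm of $L^2(Q)$ is $\|\cdot\|_Q$. The letter $C$ stands for constants that may differ between occurrences, and subscripts record dependence on parameters.

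\section{Part I: Uniqueness}

\subsection{Hypotheses and Main Results}

We use the following conditions, where $K\ge1$ is a constant. We write $\sigma(a)$ for $\sigma(\omega,t,x,a)$.
\begin{itemize}
\item[(H1)] Monotonicity: $\beta$ is a maximal monotone graph in $\R\times\R$ and $0\in\beta(0)$.
\item[(H2)] Lipschitz noise: $\sigma:Q\times\R\to\ell^2$ is measurable, $\sigma(0)\in L^2(Q;\ell^2)$, and
\[
|\sigma(a)-\sigma(b)|\le K|a-b|,\qquad a,b\in\R .
\]
\end{itemize}
Initial values are always $\mathcal F_0\otimes\mathcal B$-measurable and belong to $L^2(\Omega\times E)$.

\begin{definition}
A solution of \eqref{eq} is a pair $u,U\in L^2(Q)$ such that $U\in\beta(u)$ a.e.\ and, for each $g\in D(L)$,
\begin{equation}\label{weak}
\langle u(t),g\rangle=\langle u_0,g\rangle+\int_0^t\langle U,Lg\rangle\,dt'+\sum_k\int_0^t\langle\sigma_k(u),g\rangle\,dW^k\qquad \mathbb P\otimes dt\text{-a.e.}
\end{equation}
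\end{definition}

\begin{theorem}\label{t:unique}
Assume (H1) and (H2). Let $(u,U)$ and $(v,V)$ be solutions of \eqref{eq} with initial values $u_0$ and $v_0$. Then, for a.e.\ $t\in[0,T]$,
\begin{equation}\label{comp}
\E\|(u(t)-v(t))^+\|_1\le\E\|(u_0-v_0)^+\|_1 .
\end{equation}
In particular, $u_0\le v_0$ implies $u\le v$, and $u_0=v_0$ implies $u=v$.
\end{theorem}

\begin{remark}
The graph may have jumps, flat pieces and a singular continuous part, and its domain need not be $\R$. The operator $L$ need not be local or transient, and its resolvent need not be compact. By \eqref{weak}, $u$ determines $U$ up to a process with values in $\ker L$.
\end{remark}

\subsection{Proofs of the Main Results}

Conditions (H1) and (H2) are in force from now on. Taking $g=P_sf$ in \eqref{weak}, we see that $P_su$ has a continuous $L^2(\mu)$-valued version, which we always use, and that
\begin{equation}\label{res}
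dP_su=s^{-1}(P_s-1)U\,dt+P_s\sigma(u)\,dW .
\end{equation}

Let $S=P_{s_1}\cdots P_{s_k}$ be a product of resolvents and put $|S|=s_1+\dots+s_k$. The empty product $S=1$ is allowed. The operator $S$ is symmetric and is given by a sub-Markovian kernel, so $\int Sf\,d\mu\le\int f\,d\mu$ for $f\ge0$. We add a point $\partial$ to $E$ and place the missing mass there. This gives a probability kernel $\hat S(x,dy)$. Functions on $E$ are extended by $0$ at $\partial$. Since $0\in\beta(0)$, a pair $(u,U)$ with values in $\beta$ keeps this property. For such a pair we set
\begin{align*}
D_u(y,y')&=(u(y)-u(y'))(U(y)-U(y'))\ge0,\\
D_u^{S,S'}(x)&=\iint D_u(y,y')\,\hat S(x,dy)\,\hat S'(x,dy').
\end{align*}
Expanding the product gives
\begin{equation}\label{pos}
0\le\int D^{S,S'}_u\,d\mu\le2\langle u-SS'u,U\rangle .
\end{equation}
A monotone graph is totally ordered. Among any three of its points, the same two are therefore extreme in both coordinates. Hence
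\begin{equation}\label{three}
|u(y'')-u(y)|\,|U(y')-U(y)|\le D_u(y,y')+D_u(y,y'')+D_u(y',y'').
\end{equation}

The following estimate is the only regularity of solutions that we use.

\begin{lemma}\label{l:diss}
Let $(u,U)$ be a solution and $I=\E\|u_0\|_2^2+\|\sigma(u)\|_Q^2$. For all $s>0$ and all products of resolvents $S,S'$,
\[
\sup_{t\le T}\E\|P_su(t)\|_2^2\le I,\qquad 2\int_Q(u-Su)U\le|S|\,I,\qquad\int_QD_u^{S,S'}\le(|S|+|S'|)\,I .
\]
\end{lemma}

\begin{proof}
Put $A=\sum_is_iP_{s_1}\cdots P_{s_i}$. Then $0\le A\le|S|$, and $-LA=1-S$ because the sum telescopes. For $\delta>0$, It\^o's formula and \eqref{res} give
\[
\E\langle P_\delta u(t),AP_\delta u(t)\rangle+2\E\int_0^t\langle(1-S)P_\delta u,P_\delta U\rangle\,dt'\le|S|\,I .
\]
As $\delta\to0$, the second term tends to $2\int_{Q_t}(u-Su)U$, which is nonnegative by \eqref{pos}. The first term is nonnegative, and for $S=P_s$ it is at least $s\E\|P_\delta P_su(t)\|_2^2$. This proves the first two estimates. The third follows from the second and \eqref{pos}.
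\end{proof}

We next construct the two-point function. Fix $\tau\in(0,1]$. For an open interval $J$, let $\osc J$ be the supremum of $A-B$ over $(a,A),(b,B)\in\beta$ with $a,b\in J$. Here and in the next formula $\sup\emptyset=0$. Define
\begin{align*}
r(a)&=\sup\{s\in(0,1]:\ s\cdot\osc(a-s,a+s)\le\tau\},\\
F(a,b)&=\int_b^{a\vee b}\min\{\xi-b,\ r(\xi)/2\}\,d\xi .
\end{align*}

\begin{lemma}\label{l:F}
\begin{itemize}
\item[(i)] The function $r$ is $1$-Lipschitz. For $(a,A),(b,B)\in\beta$,
\[
r(a)|A-B|\le\tau+(a-b)(A-B).
\]
\item[(ii)] We have $F\in C^1(\R^2)$ and
\[
0\le F(a,b)\le\tfrac12(a-b)^+,\qquad0\le\partial_aF\le r(a),\qquad0\le-\partial_bF\le r(b).
\]
Both derivatives are $1$-Lipschitz in each variable.
\item[(iii)] Let $(a,A),(b,B)\in\beta$, $w=a-b>0$ and $N=1+w+\sqrt{w(A-B)/\tau}$. Then, for all $a',b'\in\R$,
\[
F(a,b')+F(b',a')+F(a',b)\ge\frac{w^2}{240N}.
\]
\end{itemize}
\end{lemma}

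\begin{proof}
(i) If $s$ is admissible in the definition of $r(a)$ and $s>|a-b|$, then $s-|a-b|$ is admissible for $r(b)$. So $r$ is $1$-Lipschitz. If $|a-b|<r(a)$, then $r(a)|A-B|\le\tau$. Otherwise $r(a)|A-B|\le(a-b)(A-B)$.

(ii) Let $\lambda(b)$ be the unique solution of $\lambda=r(b+\lambda)/2$. By (i), $\lambda$ is $1$-Lipschitz and $0\le\lambda(b)\le r(b)$. The assertions follow from $r\le1$ and
\[
\partial_aF=\min\{(a-b)^+,r(a)/2\},\qquad-\partial_bF=\min\{(a-b)^+,\lambda(b)\}.
\]

(iii) Let $[c,d]\subset[b,a]$ have length $w/3$, and put $s=w/(24N)\le1$. Let $Z$ be the set of $\xi\in[c+s,d-s]$ with $r(\xi)<s$. Each such point has $\osc(\xi-s,\xi+s)>\tau/s$. The oscillations over disjoint subintervals of $(b,a)$ add up to at most $A-B$. So a maximal $2s$-separated subset of $Z$ has at most $s(A-B)/\tau$ points, and
\[
|Z|\le4s^2(A-B)/\tau\le w/144 .
\]
The set $[c+s,d-s]\setminus Z$ therefore has measure at least $w/3-w/12-w/144>w/5$. On this set the integrand of $F(d,c)$ is at least $s/2$. Hence $F(d,c)\ge w^2/(240N)$.

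Now $F$ increases in its first variable and decreases in its second. If $b'\le a-w/3$, the bound just proved applies to $F(a,b')$. If $a'\ge b+w/3$, it applies to $F(a',b)$. In the remaining case $[a',b']$ contains the middle third of $[b,a]$, and it applies to $F(b',a')$.
\end{proof}

We now define the Lyapunov functional. Let
\[
0<h\le\tau\le\theta\le1,\qquad\varepsilon=\tau/\theta,\qquad P=P_\tau,\qquad R=P_h,
\]
and put $L_h=LR=h^{-1}(R-1)$ and $\mathcal E_h(f)=-\langle f,L_hf\rangle$. For $\lambda\ge0$ we have $(\tau\lambda/(1+\tau\lambda))^2\le\tau\lambda/(1+h\lambda)$. The spectral theorem thus gives
\begin{equation}\label{spec}
\|f-Pf\|_2^2\le\tau\,\mathcal E_h(f).
\end{equation}
Let $\eta(\phi)=\phi\log\phi+(1-\phi)\log(1-\phi)\in[-1,0]$. For $X=(\rho,m_+,m_-)\in L^1(\mu)^3$ with $m_\pm\ge\tau$, set
\begin{equation}\label{V}
\V(X)=\max_{0\le\phi\le1}\Big\{\int\Big[\rho\phi-\frac{m_+}2(1-\phi)^2-\frac{m_-}2\phi^2-h^2\eta(\phi)\Big]d\mu-\frac\varepsilon2\mathcal E_h(\phi)\Big\}.
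\end{equation}
The term with $\eta$ only serves to smooth the constraint. By Lemma \ref{l:max} in the Appendix, the maximizer $\phi$ is unique, takes values in $(0,1)$, and satisfies
\begin{equation}\label{EL}
\Lambda:=-\varepsilon L_h\phi=\rho+m_+(1-\phi)-m_-\phi-z,\qquad z:=h^2\log\frac\phi{1-\phi}.
\end{equation}
The second derivative of $\V$ is expressed through the Hilbertian norm
\begin{equation}\label{norm}
\|f\|_X^2=\sup_{g\in L^2(\mu)}\Big\{2\langle f,g\rangle-\varepsilon\mathcal E_h(g)-\int cg^2d\mu\Big\},\qquad c=m_++m_-+\frac{h^2}{\phi(1-\phi)} .
\end{equation}
For $\ell^2$-valued $f$ we sum $\|f_k\|_X^2$ over $k$. Dropping one of the two quadratic terms and using \eqref{spec}, we get
\begin{equation}\label{norm2}
\|f\|_X^2\le\int\frac{|f|^2}c\,d\mu,\qquad\|f-Pf\|_X^2\le\theta\|f\|_2^2 .
\end{equation}

In Part II we shall compare solutions for slightly different graphs. We therefore prove the main estimate in the following setting. Theorem \ref{t:unique} only needs constant sequences.

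\begin{itemize}
\item[(S)] For $j\ge1$, the pairs $(u_j,U_j)$ and $(v_j,V_j)$ solve \eqref{eq} with initial values $u_0,v_0$ and with graphs $\beta_j,\beta_j'$ satisfying (H1). They are bounded in $L^2(Q)$, and $u_j^2,v_j^2$ are uniformly integrable. There are pairs $(\tilde u_j,\tilde U_j)$ and $(\tilde v_j,\tilde V_j)$ with values in $\beta$ whose $L^2(Q)$-distances to $(u_j,U_j)$ and $(v_j,V_j)$ tend to zero.
\end{itemize}

Fix $\tau\le\theta$. Choose $h=h_j\to0$ in $(0,\tau]$ so small that $(R-1)f_j\to0$ in $L^2(Q)$ for $f_j=u_j$, $v_j$, $\sigma(u_j)$ and $\sigma(v_j)$. We drop the index $j$. Constants $C$ do not depend on $j,\tau,\theta$. The symbol $o(1)$ denotes a quantity that tends to zero as $j\to\infty$, uniformly in $t$, with the other parameters fixed. Put
\[
w=\tilde u-\tilde v,\qquad\Phi=\tilde U-\tilde V,\qquad G=\sigma(\tilde u)-\sigma(\tilde v),\qquad N=1+|w|+\sqrt{w\Phi/\tau}.
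\]

Let $F_h$ be the convolution of $F$ with a smooth probability density supported in the disc of radius $h$. For functions $f,g$ on $E$ define
\[
M[f,g](x)=\iint F(f(y),g(y'))\,\hat P(x,dy)\,\hat P(x,dy'),
\]
and define $M_h$ in the same way with $F_h$. We evaluate $\V$ along the process $X=(\rho,m_+,m_-)$ given by
\[
\rho=R(u-v),\qquad m_+=\tau+\theta M_h[Ru,Rv],\qquad m_-=\tau+\theta M_h[Rv,Ru].
\]
From now on $\phi,\Lambda,z,c$ refer to this process, and $O=\{|z|\le h\}\subset Q$. The set $O$ plays the role of the non-contact set of the obstacle problem.

We also put $\tilde m_+=\tau+\theta M[\tilde u,\tilde v]$ and $\tilde m_-=\tau+\theta M[\tilde v,\tilde u]$. Since $F$ is $1$-Lipschitz in each variable,
\begin{equation}\label{e}
e:=h+|\rho-w|+|m_+-\tilde m_+|+|m_--\tilde m_-|\longrightarrow0\quad\text{in }L^2(Q).
\end{equation}

The next lemma controls the evolution of the weights. The important point is that $C$ does not depend on $\tau$.

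\begin{lemma}\label{l:weight}
We have $dm_\pm=\alpha_\pm\,dt+\zeta_\pm\,dW$ with $\alpha_\pm\in L^1(Q)$, $\zeta_\pm\in L^2(Q;\ell^2)$ and
\[
\int_Q\Big(|\alpha_\pm|+\frac{|\zeta_\pm|^2}{m_\pm}\Big)\le C\theta+o(1).
\]
\end{lemma}

\begin{proof}
By symmetry we consider only $m_+$. By \eqref{res}, $Ru(\cdot,y)$ is a real It\^o process for a.e.\ $y$, with drift $L_hU(y)$ and diffusion coefficient $R\sigma(u)(y)$. The same holds for $v$. We apply It\^o's formula to $F_h(Ru(y),Rv(y'))$ and integrate in $y,y'$, using the stochastic Fubini theorem.

Let $\Sigma=P(|R\sigma(u)|^2+|R\sigma(v)|^2)$, so that $\int_Q\Sigma\le C$. All first and second derivatives of $F_h$ are bounded by $1$. Hence $|\zeta_+|^2\le2\Sigma$, and the second order terms contribute at most $\theta\Sigma$ to $|\alpha_+|$. Since $F_h\ge0$, Taylor's formula also gives $|\nabla F_h|^2\le4F_h$. By the Cauchy--Schwarz inequality,
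\[
|\zeta_+|^2\le4\theta^2M_h[Ru,Rv]\,\Sigma\le4\theta m_+\Sigma .
\]

It remains to bound the two first order terms. We treat the one containing $L_hU$; the other is handled in the same way. Fix $(\omega,t,x)$ and set
\[
f(a)=\int\partial_aF_h(a,Rv(y'))\,\hat P(x,dy').
\]
Then $f$ is $1$-Lipschitz and $|f|\le\min\{1,r+h\}$. The term in question equals $\theta P[f(Ru)L_hU](x)$.

The graph $\beta_j$ is a Lipschitz curve along which both coordinates $(a,A)$ are nondecreasing. Let $\psi(y)$ be the integral of $f(a)\,dA$ along this curve from $(0,0)$ to $(u(y),U(y))$. Write $\delta g=g(y')-g(y)$. Then $|\psi|\le|U|$ and
\begin{align}
|\delta\psi-f(Ru(y))\,\delta U|&\le\big(|Ru(y)-u(y)|+|\delta u|\big)|\delta U|,\label{psi1}\\
|\delta\psi|&\le\big(r(u(y))+h+|\delta u|\big)|\delta U|.\label{psi2}
\end{align}
We integrate \eqref{psi1} against $h^{-1}\hat R(y,dy')$. Using $|Ru(y)-u(y)|\le\int|u(y'')-u(y)|\hat R(y,dy'')$ and \eqref{three}, we obtain
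\[
|f(Ru)L_hU-L_h\psi|\le h^{-1}\big(3D_u^{R,1}+D_u^{R,R}\big).
\]
The right-hand side does not involve $f$. By Lemma \ref{l:diss}, its image under $P$ has integral at most $C$ over $Q$.

Next, $PL_h=\tau^{-1}(PR-R)$. For a.e.\ $x$ this is an identity between signed measures, so it applies to $\psi$ although $\psi$ depends on $x$. With \eqref{psi2} it gives
\[
|PL_h\psi(x)|\le\frac1\tau\iint\big(r(u(y))+h+|\delta u|\big)|\delta U|\,\widehat{PR}(x,dy)\,\hat R(x,dy').
\]
Integrate over $Q$. Deleting the summand $h$ and replacing $(u,U)$ by $(\tilde u,\tilde U)$ changes the result by $o(1)$, because $r$ is Lipschitz. By Lemma \ref{l:F}(i) the new integrand is at most $\tau+2D_{\tilde u}(y,y')$. Returning to $(u,U)$ and applying Lemma \ref{l:diss}, we get the bound
\[
T+\frac2\tau\int_QD_u^{PR,R}+o(1)\le T+C\,\frac{\tau+2h}\tau+o(1)\le C+o(1).\qedhere
\]
\end{proof}

The following inequality of Lewy--Stampacchia type shows that the weights almost preserve the sign of the drift. Let $\chi=1$ where $w+\Phi\ge0$ and $\chi=-1$ elsewhere. Since $w\Phi\ge0$, we have $\chi w=|w|$ and $\chi\Phi=|\Phi|$.

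\begin{lemma}\label{l:LS}
We have $\|\Lambda\|_Q\le C$ and
\begin{equation}\label{LS}
\chi\Lambda\ge\tfrac12|w|1_O-\tau-n-e,
\end{equation}
where $n\ge0$ satisfies
\begin{equation}\label{n}
|\Phi|\,n\le D^{P,1}_{\tilde u}+D^{P,1}_{\tilde v},\qquad n(x)\le\int\big(|\tilde u(y)-\tilde u(x)|+|\tilde v(y)-\tilde v(x)|\big)\hat P(x,dy).
\end{equation}
Consequently,
\begin{equation}\label{drift}
\int_{Q_t}\phi\,L_h(U-V)\le-\frac1{2\varepsilon}\int_{O\cap Q_t}w\Phi+C\theta+o(1).
\end{equation}
\end{lemma}

\begin{proof}
Since $\Lambda=\varepsilon h^{-1}(\phi-R\phi)$ and $0\le R\phi\le1$, we have $-(1-\phi)/h\le\Lambda\le\phi/h$. If $z>h$, then $1-\phi\le\exp(-1/h)\le h^2$. If $z<-h$, then likewise $\phi\le h^2$. Together with \eqref{EL}, this gives
\begin{equation}\label{cases}
\Lambda\ge\begin{cases}\rho-m_--h,&z\le h,\\-h,&z>h,\end{cases}\qquad\quad
\Lambda\le\begin{cases}\rho+m_++h,&z\ge-h,\\h,&z<-h.\end{cases}
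\end{equation}
In particular $|\Lambda|\le|\rho|+m_++m_-+h$, so $\|\Lambda\|_Q\le C$.

Consider a point with $\chi(x)=1$, and set
\[
n(x)=\int\big[(\tilde v(y)-\tilde u(x))^++(\tilde v(x)-\tilde u(y))^+\big]\hat P(x,dy).
\]
By Lemma \ref{l:F}(ii),
\[
2F(\tilde v(y),\tilde u(y'))\le(\tilde v(y)-\tilde u(x))^++w(x)+(\tilde v(x)-\tilde u(y'))^+ .
\]
Thus $\tilde m_-\le\tau+w/2+n$, and the first part of \eqref{cases} gives \eqref{LS}.

The second bound in \eqref{n} holds because $\tilde u(x)\ge\tilde v(x)$. For the first, suppose that $\tilde v(y)>\tilde u(x)$. Then $\tilde V(y)\ge\tilde U(x)$ by monotonicity, so $\tilde V(y)-\tilde V(x)\ge\Phi(x)$. Hence $\Phi(x)(\tilde v(y)-\tilde u(x))^+\le D_{\tilde v}(x,y)$. In the same way $\Phi(x)(\tilde v(x)-\tilde u(y))^+\le D_{\tilde u}(x,y)$. At points with $\chi=-1$ we exchange the two pairs and use the second part of \eqref{cases}.

Finally, by the symmetry of $L_h$, the left-hand side of \eqref{drift} equals $-\varepsilon^{-1}\int_{Q_t}\Lambda\Phi+o(1)$. Multiply \eqref{LS} by $|\Phi|$. By \eqref{n}, \eqref{e} and Lemma \ref{l:diss}, we have $\int_Q|\Phi|(\tau+n+e)\le C\tau+o(1)$. Since $\tau/\varepsilon=\theta$, this proves \eqref{drift}.
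\end{proof}

We turn to the It\^o correction. Put $\kappa=\tau+\theta w^2/N$.

\begin{lemma}\label{l:corr}
We have
\[
\E\int_0^t\|R(\sigma(u)-\sigma(v))\|_X^2\,dt'\le C\int_{O\cap Q_t}\frac{|G|^2}\kappa+C\theta+o(1).
\]
\end{lemma}

\begin{proof}
Let $g=G1_O$ and decompose
\[
R(\sigma(u)-\sigma(v))=\big[R(\sigma(u)-\sigma(v))-G\big]+G1_{O^c}+(g-Pg)+Pg .
\]
We apply \eqref{norm2} to each term. The first tends to zero in $L^2(Q)$ and $c\ge2\tau$, so it contributes $o(1)$. Outside $O$ we have $c\ge h^2\exp(1/h)\ge1/(6h)$, so the second also contributes $o(1)$. The third contributes at most $\theta\|G\|_Q^2\le C\theta$.

The last term contributes at most $\int_{Q_t}|Pg|^2/(m_++m_-)$. The functions $|Pg|^2\le K^2P(w^2)$ are uniformly integrable. By \eqref{e}, the difference $(m_++m_-)^{-1}-(\tilde m_++\tilde m_-)^{-1}$ is bounded and tends to zero in measure. So we may replace $m_\pm$ by $\tilde m_\pm$ at a cost $o(1)$.

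At a point $y$ with $w(y)>0$, apply Lemma \ref{l:F}(iii) with
\[
a=\tilde u(y),\qquad b=\tilde v(y),\qquad b'=\tilde v(y'),\qquad a'=\tilde u(y'').
\]
Integrating each of $y,y',y''$ against $\hat P(x,\cdot)$ gives
\[
P\big(1_{\{w>0\}}w^2/N\big)\le240\,\big(2M[\tilde u,\tilde v]+M[\tilde v,\tilde u]\big).
\]
Adding the corresponding inequality for $w<0$, we find $P\kappa\le720(\tilde m_++\tilde m_-)$. By the Cauchy--Schwarz inequality,
\[
\frac{|Pg|^2}{\tilde m_++\tilde m_-}\le\frac{P\kappa\cdot P(|g|^2/\kappa)}{\tilde m_++\tilde m_-}\le720\,P\Big(\frac{|g|^2}\kappa\Big).
\]
Integration over $Q_t$ finishes the proof.
\end{proof}

These three lemmas give the main estimate.

\begin{proposition}\label{p:main}
Assume (S). For $0<\tau\le\theta\le1$, $s>0$ and $t\in[0,T]$,
\begin{equation}\label{main}
\E\|(P_s(u-v)(t))^+\|_1\le\E\|(u_0-v_0)^+\|_1+C\theta+\frac\tau{\theta s}+\int_O\mathcal R+o(1),
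\end{equation}
where
\[
\mathcal R=\Big(C_\theta(1+|w|)\frac{|G|^2}{\tau+w^2}-\frac{\theta\,w\Phi}{4\tau}\Big)^+ .
\]
The constants $C$ and $C_\theta$ do not depend on $j,\tau,s,t$.
\end{proposition}

\begin{proof}
We apply It\^o's formula for $\V$, Lemma \ref{l:ito}. By Lemma \ref{l:weight} and \eqref{norm2}, the terms containing $\alpha_\pm$ and $\zeta_\pm$ are at most $C\theta+o(1)$. The remaining terms are bounded by \eqref{drift} and Lemma \ref{l:corr}. Therefore
\[
\E\V(X(t))\le\E\V(X(0))+C\theta+\int_{O\cap Q_t}\Big(C\frac{|G|^2}\kappa-\frac{\theta\,w\Phi}{2\tau}\Big)+o(1).
\]
Let $\Gamma=|G|^2/(\tau+w^2)\le K^2$. Since $\kappa\ge\theta(\tau+w^2)/N$, Young's inequality gives
\[
C\frac{|G|^2}\kappa\le\frac{C\Gamma}\theta\Big(1+|w|+\sqrt{w\Phi/\tau}\Big)\le C_\theta(1+|w|)\Gamma+\frac{\theta\,w\Phi}{4\tau}.
\]
So the integrand is at most $\mathcal R$.

At time zero, $\V(X(0))\le\|(u_0-v_0)^+\|_1+h^2$. At time $t$, we insert $P_s1_{\{P_s\rho(t)>0\}}$ in \eqref{V}. Its energy $\mathcal E_h$ is at most $1/s$, so
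\[
\V(X(t))\ge\|(P_s\rho(t))^+\|_1-\|m_+(t)+m_-(t)\|_1-\varepsilon/s .
\]
The first estimate of Lemma \ref{l:diss} gives $\E\|m_\pm(t)\|_1\le C\theta$ and $\E\|\rho(t)\|_2^2\le C$. Finally,
\[
P_s\rho-P_s(u-v)=hs^{-1}(P_s-1)\rho,
\]
which tends to zero in $L^2(\Omega\times E)$, uniformly in $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:unique}]
We use (S) with constant sequences and with $(\tilde u,\tilde U,\tilde v,\tilde V)=(u,U,v,V)$. Then $w$ and $\chi$ do not depend on $j$ or $\tau$. We claim that, for fixed $\theta$,
\begin{equation}\label{small}
\lim_{\tau\to0}\limsup_{j\to\infty}\int_O|w|=0 .
\end{equation}
For $\delta>0$ we have $|L_hP_\delta\chi|=\delta^{-1}|R(P_\delta-1)\chi|\le2/\delta$. Hence
\[
\int_Q\chi\Lambda=\int_Q(\chi-P_\delta\chi)\Lambda-\varepsilon\int_Q\phi\,L_hP_\delta\chi\le C\|\chi-P_\delta\chi\|_Q+\frac{2T\tau}{\theta\delta}.
\]
With $\delta=\sqrt\tau$, the right-hand side tends to zero as $\tau\to0$. Inequality \eqref{pos}, applied to the pairs $(u,u)$ and $(v,v)$, and the second bound in \eqref{n} give
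\[
\|n\|_Q^2\le4\int_Q\big[(u-P_\tau u)u+(v-P_\tau v)v\big]\longrightarrow0 .
\]
Integrating \eqref{LS} now proves \eqref{small}.

By (H2), $\mathcal R\le C_\theta K^2(1+|w|)1_{\{w\ne0\}}$. For every $\delta>0$,
\[
\int_O(1+|w|)1_{\{w\ne0\}}\le(1+\delta^{-1})\int_O|w|+\int_Q1_{\{0<|w|\le\delta\}} .
\]
The last term tends to zero with $\delta$. So $\lim_{\tau\to0}\limsup_j\int_O\mathcal R=0$. In \eqref{main} we let $j\to\infty$, then $\tau\to0$, then $\theta\to0$. This yields
\[
\E\|(P_s(u-v)(t))^+\|_1\le\E\|(u_0-v_0)^+\|_1,\qquad s>0,\ t\in[0,T].
\]
Letting $s\to0$ along a sequence gives \eqref{comp} for a.e.\ $t$.
\end{proof}

\section{Part II: Existence and Stability}

We now construct solutions on the given probability space. Call an interval $\beta^{-1}(A)$ of positive length a \emph{flat piece} of $\beta$. There are at most countably many flat pieces. We add two conditions.
\begin{itemize}
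\item[(H3)] Growth: for some $q\ge1$ and $p>2q$,
\[
|A|\le K(1+|a|^q)\quad\text{for all }(a,A)\in\beta,\qquad u_0\in L^p(\Omega\times E),\qquad\sigma(0)\in L^p(Q;\ell^2).
\]
\item[(H4)] Compatibility: $a\mapsto\sigma(\omega,t,x,a)$ is constant on each flat piece of $\beta$.
\end{itemize}
Under (H1) and (H3) the domain of $\beta$ is $\R$. Let $Z_\beta$ be the union of the flat pieces and set
\[
\gamma(a)=\int_0^a1_{\R\setminus Z_\beta}(\xi)\,d\xi .
\]
Under (H4) the derivative of the Lipschitz map $a\mapsto\sigma(a)$ vanishes a.e.\ on $Z_\beta$. Hence
\begin{equation}\label{gam}
|\sigma(a)-\sigma(b)|\le K|\gamma(a)-\gamma(b)| .
\end{equation}
If $\beta$ is strictly increasing, that is, has no flat pieces, then (H4) is empty and $\gamma(a)=a$.

\begin{theorem}\label{t:exist}
Assume (H1)--(H4). Then \eqref{eq} has a solution $(u,U)$, and $u$ is unique. Moreover,
\begin{equation}\label{mom}
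\operatorname*{ess\,sup}_{t\le T}\E\|u(t)\|_p^p\le C_{p,K,T}\Big(\E\|u_0\|_p^p+\int_Q|\sigma(0)|^p\Big).
\end{equation}
\end{theorem}

\begin{theorem}\label{t:stab}
Assume (H1)--(H4). Let $\beta_n$ satisfy (H1) and the growth bound in (H3), with a constant independent of $n$. Suppose that $(1+\beta_n)^{-1}\to(1+\beta)^{-1}$ pointwise. Let $(u_n,U_n)$ solve \eqref{eq} with graph $\beta_n$, and let $(u_n)$ be bounded in $L^p(Q)$. Then \eqref{eq} has a solution $(u,U)$ with graph $\beta$, and
\[
u_n\rightharpoonup u\quad\text{in }L^p(Q),\qquad\gamma(u_n)\to\gamma(u)\quad\text{in }L^2(Q).
\]
\end{theorem}

\begin{remark}
Our argument does not exclude oscillations of approximate solutions inside a flat piece. Condition (H4) ensures that such oscillations do not affect the noise. We do not know whether existence holds for general $L$ without it.
\end{remark}

We prove Theorem \ref{t:stab} first. We use the following form of Minty's argument \cite[Proposition 2.5]{Br}. Let $\mathcal A$ be maximal monotone in a Hilbert space. If $y_n\in\mathcal Ax_n$, $x_n\rightharpoonup x$, $y_n\rightharpoonup y$ and $\limsup(x_n,y_n)\le(x,y)$, then $y\in\mathcal Ax$ and $(x_n,y_n)\to(x,y)$. This applies to the operator that $\beta$ induces pointwise on $L^2(Q)$.

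\begin{proof}[Proof of Theorem \ref{t:stab}]
Set
\[
\tilde u_n=(1+\beta)^{-1}(u_n+U_n),\qquad\tilde U_n=u_n+U_n-\tilde u_n .
\]
This pair has values in $\beta$. The resolvents of the graphs are $1$-Lipschitz and vanish at $0$, so they converge locally uniformly. The functions $u_n+U_n$ are bounded in $L^{p/q}(Q)$, and $p/q>2$. Hence $\tilde u_n-u_n\to0$ and $\tilde U_n-U_n\to0$ in $L^2(Q)$. Any two subsequences therefore satisfy (S).

\medskip
\noindent\textbf{Claim 1:} for every $s>0$, the sequence $(P_su_n)$ is Cauchy in $L^2(Q)$.

Take $n_j,n_j'\to\infty$. Consider the images of $\mathbb P\otimes dt\otimes\mu$ under $(\tilde u_{n_j},\tilde U_{n_j},\tilde u_{n_j'},\tilde U_{n_j'})$. They have bounded second moments. Along a subsequence they converge weakly to a measure $\pi$ on the closed set $\beta\times\beta$, and $\pi$ has finite second moment. By \eqref{gam}, the remainder $\mathcal R$ in \eqref{main} is at most the value at this quadruple of
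\[
H_\tau(a,A,b,B)=\Big(C_\theta K^2(1+|a-b|)\frac{|\gamma(a)-\gamma(b)|^2}{\tau+|a-b|^2}-\frac{\theta(a-b)(A-B)}{4\tau}\Big)^+ .
\]
On $\beta\times\beta$ this function is continuous and at most $C_\theta K^2(1+|a-b|)$. So, along the subsequence,
\[
\limsup_j\sup_{t\le T}\E\|(P_s(u_{n_j}-u_{n_j'})(t))^+\|_1\le C\theta+\frac\tau{\theta s}+\int H_\tau\,d\pi .
\]
If $(a-b)(A-B)>0$, then $H_\tau=0$ for small $\tau$. If $(a-b)(A-B)=0$, then $\gamma(a)=\gamma(b)$ and $H_\tau=0$ for all $\tau$. By dominated convergence, $\int H_\tau\,d\pi\to0$ as $\tau\to0$. Letting $\theta\to0$ afterwards shows that the left-hand side is zero.

The sequences $n_j,n_j'$ were arbitrary, so $(P_su_n)$ is Cauchy in $L^1(Q)$. The bound in $L^p(Q)$ gives the claim.

\medskip
Pass to a subsequence with $u_n\rightharpoonup u$ in $L^p(Q)$ and $U_n\rightharpoonup U$ in $L^2(Q)$.

\medskip
\noindent\textbf{Claim 2:} $U\in\beta(u)$ a.e., and $\int_Q(\tilde u_n-u)(\tilde U_n-U)\to0$.

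By Claim 1, $P_su_n\to P_su$ strongly. Lemma \ref{l:diss} gives
\[
\limsup_n\int_Qu_nU_n\le\lim_n\int_Q(P_su_n)U_n+Cs=\int_Q(P_su)U+Cs .
\]
Letting $s\to0$, we obtain $\limsup_n\int_Q\tilde u_n\tilde U_n\le\int_QuU$. Minty's argument now proves the claim.

\medskip
\noindent\textbf{Claim 3:} along a further subsequence, $\gamma(u_n)\to\gamma(u)$ in $L^2(Q)$.

The integrand in Claim 2 is nonnegative, so we may assume that it tends to zero a.e. Fix such a point. Suppose that $\gamma(\tilde u_n)\ge\gamma(u)+2\delta$ for some $\delta>0$ and infinitely many $n$. Choose $a$ with $\gamma(a)=\gamma(u)+\delta$, and choose $A\in\beta(a)$. Then $a>u$. Also $A>U$, since otherwise $u$ and $a$ would lie in one flat piece. For the indices in question $\tilde u_n>a$, and therefore
\[
(\tilde u_n-u)(\tilde U_n-U)\ge(a-u)(A-U)>0 .
\]
This is a contradiction. Deviations in the other direction are excluded in the same way. So $\gamma(\tilde u_n)\to\gamma(u)$ a.e., and uniform integrability gives the claim.

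\medskip
By \eqref{gam}, $\sigma(u_n)\to\sigma(u)$ in $L^2(Q;\ell^2)$. Every term of \eqref{weak} therefore converges weakly in $L^2(\Omega\times[0,T])$, and $(u,U)$ is a solution. By Theorem \ref{t:unique}, $u$ does not depend on the subsequence. So the whole sequence converges.
\end{proof}

It remains to solve a nondegenerate equation. We do this by making the drift bounded; similar approximations are used in \cite{RWX}.

\begin{lemma}\label{l:nondeg}
Let $\beta$ be a Lipschitz function with $\beta(0)=0$ and $\beta'\ge\nu>0$. Assume (H2), and let $u_0$ and $\sigma(0)$ be as in (H3). Then \eqref{eq} has a solution satisfying \eqref{mom}.
\end{lemma}

\begin{proof}
For $h>0$ consider
\[
du^h=LP_hU^h\,dt+\sigma(u^h)\,dW,\qquad U^h=\beta(u^h),\qquad u^h(0)=u_0 .
\]
The operator $LP_h$ is bounded on $L^p(\mu)$. Picard iteration in $C([0,T];L^p(\Omega\times E))$, with the Burkholder--Davis--Gundy inequality applied for fixed $x$, gives a solution. As in \eqref{pos},
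\begin{equation}\label{mono}
\langle f(u^h),(1-P_h)U^h\rangle\ge0
\end{equation}
for nondecreasing $f$ with $f(0)=0$ and growth of order at most $p-1$. Apply It\^o's formula to $|u^h(t,x)|^p$ and integrate in $x$. By \eqref{mono} the drift has a nonpositive contribution. Gronwall's lemma gives \eqref{mom} for $u^h$, with a constant independent of $h$ and $\beta$.

The same computation with exponent $2$ gives $\int_Qu^h(1-P_h)U^h\le Ch$. Let $\lambda$ be the Lipschitz constant of $\beta$. By \eqref{mono} with $f(a)=\lambda a-\beta(a)$,
\begin{equation}\label{eh}
\|(1-P_h)U^h\|_Q^2\le\int_QU^h(1-P_h)U^h\le C\lambda h .
\end{equation}
Put $w=u^h-u^{h'}$, $g=(P_h-1)U^h-(P_{h'}-1)U^{h'}$ and $s=\nu/K^2$. It\^o's formula gives
\begin{align*}
\E\langle w,P_sw\rangle(t)&\le\E\int_0^t\Big[\frac2s\langle P_sw-w,\,U^h-U^{h'}+g\rangle+K^2\|w\|_2^2\Big]dt'\\
&\le\E\int_0^t\Big[-\frac{K^2}2\|w\|_2^2+C_{\nu,\lambda}\langle w,P_sw\rangle+C_{\nu}\|g\|_2^2\Big]dt' .
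\end{align*}
Here we used $\langle w,U^h-U^{h'}\rangle\ge\nu\|w\|_2^2$, $\|P_sw\|_2^2\le\langle w,P_sw\rangle$ and Young's inequality. By Gronwall's lemma and \eqref{eh}, $u^h$ converges in $L^2(Q)$ to some $u$ as $h\to0$, and $P_hU^h\to\beta(u)$. We can thus pass to the limit in the weak formulation. Estimate \eqref{mom} follows from Fatou's lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:exist}]
For $\nu\in(0,1]$ let
\[
\beta_\nu(a)=\nu^{-1}\big(a-(1+\nu\beta)^{-1}(a)\big)+\nu a .
\]
This function satisfies the assumptions of Lemma \ref{l:nondeg}, and $|\beta_\nu(a)|\le2K(1+|a|^q)$. For $(a,A)\in\beta$ we have $\beta_\nu(a+\nu A)=A+\nu(a+\nu A)$. Hence $(1+\beta_\nu)^{-1}(a+A)\to a$ as $\nu\to0$, that is, the resolvents converge pointwise. Theorem \ref{t:stab} therefore applies to the solutions given by Lemma \ref{l:nondeg} and produces a solution. Estimate \eqref{mom} is preserved under weak limits. Uniqueness is Theorem \ref{t:unique}.
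\end{proof}

\section{Applications}\label{s:app}

Each example below may be combined with any of the following operators:
\begin{itemize}
\item $L=\operatorname{div}(\mathbf a(x)\nabla)$ on an arbitrary bounded open subset of $\R^d$, with Dirichlet or Neumann conditions, where $\mathbf a$ is symmetric, bounded, measurable and uniformly elliptic;
\item the Laplacian on a compact manifold or on the Sierpi\'nski gasket;
\item the Ornstein--Uhlenbeck operator on Wiener space;
\item the fractional powers $-(-L)^\alpha$, $0<\alpha<1$, of these operators.
\end{itemize}
A typical noise coefficient is
\begin{equation}\label{noise}
\sigma_k(x,a)=g(a)e_k(x),\qquad g\text{ Lipschitz},\qquad\sum_ke_k^2\in L^\infty(\mu).
\end{equation}
The functions $e_k$ need only be measurable. For the existence statements, take $u_0$ bounded.

\begin{example}[Porous medium, fast diffusion and irregular laws]
Let $\beta(a)=|a|^{m-1}a$ with $m>0$. By Theorem \ref{t:exist}, equation \eqref{eq} with noise \eqref{noise} has a unique solution for signed initial data. The same holds for every strictly increasing graph of polynomial growth through the origin. Such a graph may have a dense set of jumps, or a derivative that vanishes almost everywhere. By Theorem \ref{t:stab}, the solution for the power law depends continuously on $m\in(0,\infty)$ in $L^2(Q)$.
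\end{example}

\begin{example}[Two-phase Stefan problem]
Let $\beta(a)=(a-1)^++\min\{a,0\}$. Here $u$ is the enthalpy and $U$ is the temperature. Theorem \ref{t:unique} gives uniqueness and comparison for every noise of the form \eqref{noise}. If $g$ is a Lipschitz function of the temperature $\beta(a)$, then (H4) holds and a solution exists.
\end{example}

\begin{example}[Self-organized criticality]
In the Zhang model, as written in \cite{GRW}, $\beta(a)=0$ for $a<0$, $\beta(0)=[0,1]$, and $\beta(a)=1+a$ for $a>0$. Let $u_0\ge0$ and $g(0)=0$. The coefficient $g(a^+)e_k(x)$ satisfies (H4), so the corresponding equation has a solution. Comparison with the zero solution shows that it is nonnegative. It therefore solves the equation with coefficient \eqref{noise}, and by Theorem \ref{t:unique} no other $u$ does. For $\beta=\operatorname{sign}$, Theorem \ref{t:unique} gives uniqueness for every Lipschitz $g$, while Theorem \ref{t:exist} covers only additive noise.
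\end{example}

\section{Appendix}

We prove the properties of the functional \eqref{V} that were used in Part I. The parameters $h,\tau,\varepsilon$ are fixed.

\begin{lemma}\label{l:max}
The maximum in \eqref{V} is attained at a unique $\phi=\phi(X)$. It takes values in $(0,1)$ and satisfies \eqref{EL}. Moreover,
\begin{equation}\label{cont}
|\V(X)-\V(X')|\le\|X-X'\|_1,\qquad2\tau\|\phi(X)-\phi(X')\|_2^2\le\|X-X'\|_1,
\end{equation}
where $\|X\|_1$ is the sum of the $L^1$ norms of the three components.
\end{lemma}

\begin{proof}
The expression in \eqref{V} is continuous and strictly concave on the closed bounded convex set $\{0\le\phi\le1\}\subset L^2(\mu)$. So it has a unique maximizer $\phi$. By concavity, $\phi$ is still a maximizer when $\frac\varepsilon2\mathcal E_h$ is replaced by its linearization $\langle\Lambda,\cdot\rangle$ at $\phi$. The resulting problem is solved pointwise in $x$. Since $\eta'$ tends to $-\infty$ at $0$ and to $+\infty$ at $1$, the pointwise maximum is interior. This gives \eqref{EL}.

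The first bound in \eqref{cont} is immediate from \eqref{V}. For the second, subtract the equations \eqref{EL} for $X$ and $X'$, multiply by $\phi(X)-\phi(X')$ and integrate. The terms with $\eta'$ and $\mathcal E_h$ are nonnegative, and $m_++m_-\ge2\tau$.
\end{proof}

\begin{lemma}\label{l:ito}
Let $X=(\rho,m_+,m_-)$ satisfy $m_\pm\ge\tau$, $X(0)\in L^1(\Omega\times E)^3$ and
\[
d\rho=\alpha_0\,dt+\zeta_0\,dW,\qquad dm_\pm=\alpha_\pm\,dt+\zeta_\pm\,dW,
\]
with drifts in $L^1(Q)$ and diffusion coefficients in $L^2(Q;\ell^2)$. Then
\begin{align*}
\E\V(X(t))={}&\E\V(X(0))+\int_{Q_t}\Big[\phi\,\alpha_0-\frac{(1-\phi)^2}2\alpha_+-\frac{\phi^2}2\alpha_-\Big]\\
&+\frac12\E\int_0^t\|\zeta_0+(1-\phi)\zeta_+-\phi\,\zeta_-\|_X^2\,dt' .
\end{align*}
\end{lemma}

\begin{proof}
Let $\mathcal H=c-\varepsilon L_h$, with $c$ as in \eqref{norm}. Then $\|f\|_X^2=\langle f,\mathcal H^{-1}f\rangle$. With $g=(c+\varepsilon/h)^{-1}$ we have
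\begin{equation}\label{neu}
\mathcal H^{-1}=\sum_{i\ge0}\Big(\frac\varepsilon h\,gR\Big)^ig,\qquad0\le\frac\varepsilon h\,g\le\Big(1+\frac{2\tau h}\varepsilon\Big)^{-1}<1 .
\end{equation}
The series converges in operator norm on $L^2(\mu)$ and on $L^\infty(\mu)$, uniformly in $X$.

Suppose that $X$ is bounded. Then $z$ is bounded by \eqref{EL}, so $\phi$ stays away from $0$ and $1$. By the implicit function theorem in $L^\infty(\mu)$, $\phi$ depends smoothly on $X$ in a neighbourhood. (Lemma \ref{l:max} holds for any positive lower bound on $m_\pm$.) Its derivative in a direction $(f_0,f_+,f_-)$ is $\mathcal H^{-1}f$, where $f=f_0+(1-\phi)f_+-\phi f_-$. Since $\phi$ is a critical point, the first derivative of $\V$ in this direction is
\[
\int\Big[\phi f_0-\frac{(1-\phi)^2}2f_+-\frac{\phi^2}2f_-\Big]d\mu .
\]
Differentiating once more gives $\langle f,\mathcal H^{-1}f\rangle$.

Let $\mathcal B_n$ be increasing finite $\sigma$-fields that generate $\mathcal B$. Let $X_n$ be the conditional expectation of $X$ with respect to $\mathcal B_n$ in the variable $x$. It is a finite dimensional It\^o process whose last two components are at least $\tau$. The ordinary It\^o formula proves the assertion for $X_n$. The stochastic integral has mean zero because $0\le\phi\le1$.

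As $n\to\infty$, $X_n(t)$ and the drifts converge in $L^1$, and the diffusion coefficients converge in $L^2$. By \eqref{cont}, $\phi(X_n)\to\phi(X)$ in measure. So the bounded multipliers $g$ converge in measure, and by \eqref{neu} the operators $\mathcal H^{-1}$ converge strongly for a.e.\ $(\omega,t)$. Their norms are at most $1/(2\tau)$. Dominated convergence gives the formula for $X$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BDR09} V. Barbu, G. Da Prato and M. R\"ockner, Existence of strong solutions for stochastic porous media equation under general monotonicity conditions, \emph{Ann. Probab.} 37 (2009), 428--452.

\bibitem{BDR16} V. Barbu, G. Da Prato and M. R\"ockner, \emph{Stochastic Porous Media Equations}, Lecture Notes in Math. 2163, Springer, 2016.

\bibitem{BVW} C. Bauzet, G. Vallet and P. Wittbold, A degenerate parabolic-hyperbolic Cauchy problem with a stochastic force, \emph{J. Hyperbolic Differ. Equ.} 12 (2015), 501--533.

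\bibitem{BT} S. Bechtel and E. Theewis, Strong existence and uniqueness for a class of quasilinear stochastic evolution equations, arXiv:2603.17857.

\bibitem{BKV} N. Bhauryal, U. Koley and G. Vallet, A fractional degenerate parabolic-hyperbolic Cauchy problem with noise, arXiv:2008.03141.

\bibitem{Br} H. Brezis, \emph{Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert}, North-Holland, 1973.

\bibitem{BC} H. Brezis and M. G. Crandall, Uniqueness of solutions of the initial-value problem for $u_t-\Delta\varphi(u)=0$, \emph{J. Math. Pures Appl.} 58 (1979), 153--163.

\bibitem{CP} M. G. Crandall and M. Pierre, Regularizing effects for $u_t+A\varphi(u)=0$ in $L^1$, \emph{J. Funct. Anal.} 45 (1982), 194--212.

\bibitem{DGG} K. Dareiotis, M. Gerencs\'er and B. Gess, Entropy solutions for stochastic porous media equations, \emph{J. Differential Equations} 266 (2019), 3732--3763.

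\bibitem{DGT} K. Dareiotis, B. Gess and P. Tsatsoulis, Ergodicity for stochastic porous media equations, arXiv:1907.04605.

\bibitem{DHV} A. Debussche, M. Hofmanov\'a and J. Vovelle, Degenerate parabolic stochastic partial differential equations: quasilinear case, \emph{Ann. Probab.} 44 (2016), 1916--1955.

\bibitem{GH} B. Gess and M. Hofmanov\'a, Well-posedness and regularity for quasilinear degenerate parabolic-hyperbolic SPDE, \emph{Ann. Probab.} 46 (2018), 2495--2544.

\bibitem{GRW} B. Gess, M. R\"ockner and W. Wu, SVI solutions to stochastic nonlinear diffusion equations on general measure spaces, arXiv:2402.01479.

\bibitem{Kr} S. N. Kruzhkov, First order quasilinear equations in several independent variables, \emph{Math. USSR-Sb.} 10 (1970), 217--243.

\bibitem{KR} N. V. Krylov and B. L. Rozovskii, Stochastic evolution equations, \emph{J. Soviet Math.} 16 (1981), 1233--1277.

\bibitem{LS} H. Lewy and G. Stampacchia, On the smoothness of superharmonics which solve a minimum problem, \emph{J. Analyse Math.} 23 (1970), 227--236.

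\bibitem{Pa} \'E. Pardoux, \emph{\'Equations aux d\'eriv\'ees partielles stochastiques non lin\'eaires monotones}, Th\`ese, Universit\'e Paris-Sud, 1975.

\bibitem{RRW} J. Ren, M. R\"ockner and F.-Y. Wang, Stochastic generalized porous media and fast diffusion equations, \emph{J. Differential Equations} 238 (2007), 118--152.

\bibitem{RWX} M. R\"ockner, W. Wu and Y. Xie, Stochastic generalized porous media equations over $\sigma$-finite measure spaces with non-continuous diffusivity function, arXiv:2107.09878.

\bibitem{Ta} L. Tartar, Interpolation non lin\'eaire et r\'egularit\'e, \emph{J. Funct. Anal.} 9 (1972), 469--489.

\end{thebibliography}

\end{document}
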